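\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\bf Quasi Exactly Solvable Multi-Particle Difference Equations\\
and Boxed Plane Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n$-particle $BC$ type difference Hamiltonians of Odake and Sasaki, and the elliptic Hamiltonian of van Diejen, are shown to have a family of {\em quasi exactly solvable\/} sectors for {\em every factorisation\/} $n=lm$. The invariant spaces consist of multi-component polynomials or theta functions. Their dimension is the number of plane partitions in an $l\times m\times M$ box. The known sectors correspond to $l=1$ and $m=1$. In the trigonometric theory, and in the elliptic theory with small nome, we construct a positive inner product which makes the Hamiltonian hermitian for couplings $0<g<1/(l+m-1)$. The eigenfunctions are then square integrable and the eigenvalues are real.
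\end{abstract}

\section{Introduction}

In 2007 Odake and Sasaki \cite{OS} constructed Quasi Exactly Solvable (QES) difference equations for any number $n$ of particles. Such an equation has an explicit finite dimensional invariant space, so that some of its eigenvalues follow from linear algebra. They deformed the single particle interaction of the Ruijsenaars-Schneider-van Diejen systems and added a compensation term containing a natural number $\M$. In the $BC$ type theories the invariant space consists of symmetric polynomials and has dimension $\binom{\M+n}{n}$. For the nine-coupling elliptic Hamiltonian of van Diejen \cite{vD,KH}, Hikami and Komori found an invariant space of symmetric theta functions with the same dimension; see \cite{Ko} and \cite[\S4]{Ta}. The lattice reduction of van Diejen and G\"orbe \cite{vDG} has this dimension too. Atai and Noumi \cite{AN} obtained individual eigenfunctions as elliptic hypergeometric integrals, under two conditions on the couplings. To our knowledge these are all the known QES sectors for general $n$, up to the symmetries described in \cite{AN}.

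We show that they belong to a larger family. Let $\delta$ be the step of the difference equation and $\kappa=g\delta$ the multi-particle coupling. Choose any factorisation $n=lm$ and any integer $M\geq0$. The rational and trigonometric $BC$ type Hamiltonians of \cite{OS} are QES at the generally {\em non-integer\/} value
\begin{equation}
 \M=M+(l-1)\bigl(1-(m+1)g\bigr).\label{newM}
\end{equation}
The elliptic Hamiltonian is QES when its single particle couplings satisfy
\begin{equation}
 \sum_{s=1}^8\mu_s+2(M+l-2)\delta+2(m-l)\kappa=0.\label{bal}
\end{equation}
In each case the dimension of the invariant space is MacMahon's number
\begin{equation}
 \prod_{i=1}^l\prod_{j=1}^m\frac{M+i+j-1}{i+j-1}.\label{mac}
\end{equation}
The eigenfunctions have one component for each standard tableau of the $l\times m$ rectangle. Every component solves the original scalar equation, and the components mix when two particles are exchanged. The case $l=1$ is that of \cite{OS,Ko}, and $m=1$ is its image under the known symmetry $\kappa\to\delta-\kappa$. The sectors with $l,m\geq2$ are new.

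The idea of using rectangles comes from Etingof and Montarani \cite{EM}. By a cohomological argument they deformed finite dimensional representations of symplectic reflection algebras attached to rectangular diagrams; see \cite{FS} for related representations of generalised double affine Hecke algebras. We use the quantum Knizhnik-Zamolodchikov (qKZ) connection \cite{FR,Ch} and residue arguments in the style of \cite{Ta,Ra}. Vector valued Macdonald polynomials were introduced in \cite{DL}. Our inner product is modelled on Dunkl's matrix weight for vector valued Jack polynomials \cite{Du}. The appearance of elliptic face weights as qKZ connection matrices is known in the trigonometric case \cite{FR,St}, and the use of vector bundles for such equations goes back to \cite{Et}.

The plan of the paper is as follows. Section \ref{gen} introduces the multi-component wavefunctions and counts them. The rational, trigonometric and elliptic theories are treated in sections \ref{rat}, \ref{trig} and \ref{ell}. Hermiticity is proved in section \ref{herm}. We close with a summary and some comments.

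\section{Multi-component wavefunctions}\label{gen}

Let $n\geq2$ and $e(u)=\exp(2\pi iu)$. In the three theories $[u]$ denotes $u$, $\sin\pi u$ and $\theta_1(u|\tau)$, with zero sets $\Lambda=\{0\}$, $\Z$ and $\Z+\tau\Z$. In the last case $[u+1]=-[u]$ and $[u+\tau]=-e(-u-\tau/2)[u]$. A double sign inside a function stands for the product over both signs. We write $x=(x',x_n)$ and denote the unit vectors by $\ev_j$. Throughout we assume
\begin{equation}
 [2\delta]\neq0,\qquad [j\kappa]\neq0\quad(1\leq j\leq2n).\label{generic}
\end{equation}
After removal of the pseudo ground state, the Hamiltonians have the form
\begin{equation}
 H=\sum_{j=1}^n\bigl(V_j(x)D_j+V_j(-x)D_j^{-1}\bigr)+U(x),\qquad
 V_j=w(x_j)\prod_{k\neq j}\frac{[x_j\pm x_k+\kappa]}{[x_j\pm x_k]},\label{H}
\end{equation}
where $D_jf(x)=f(x+\delta\ev_j)$. The function $[2x][2x+\delta]w(x)$ is entire, and $U$ is invariant under the group $W$ of signed permutations.

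\paragraph{Exchange matrices.}
Let $\lambda$ be a Young diagram with $n$ boxes and $N$ standard tableaux. Let $c_T(j)$ be the content (column minus row) of the box containing $j$ in the tableau $T$. The contents determine $T$. Put
\[
 \eta_T(j)=j-1-c_T(j),\qquad d=c_T(i+1)-c_T(i).
\]
The tableau $s_iT$, with $i$ and $i+1$ interchanged, is standard unless $d=\pm1$. We have
\begin{equation}
 \eta_T(1)=0,\qquad \eta_T(i+1)=\eta_T(i)+1-d=\eta_{s_iT}(i)+1.\label{eta}
\end{equation}
On vectors $f=(f_T)\in\C^N$ define
\begin{equation}
 (R_i(u)f)_T=\frac{[\kappa][u+d\kappa]}{[d\kappa][u+\kappa]}f_T
 +\frac{[(d-1)\kappa][u]}{[d\kappa][u+\kappa]}f_{s_iT},\label{R}
\end{equation}
omitting the last term if $d=\pm1$. Up to normalisation and gauge these are the face weights of Jimbo, Miwa and Okado \cite{JMO}. They satisfy $R_i(0)=1$, commute for $|i-j|>1$, and obey
\[
 R_i(u)R_i(-u)=1,\qquad
 R_i(u)R_{i+1}(u+v)R_i(v)=R_{i+1}(v)R_i(u+v)R_{i+1}(u).
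\]
The restriction to standard tableaux does not spoil these relations. Three consecutive entries have distinct contents, so no denominator vanishes. A term passing through a non-standard filling interchanges two neighbouring boxes twice, once with $d=1$, and therefore vanishes.

At $\kappa=0$ the matrix $R_i(u)$ becomes Young's seminormal matrix $\hat s_i$ of the irreducible representation $\lambda$ of $S_n$. In the rational and trigonometric theories, respectively,
\begin{equation}
 R_i(u)=\frac{\kappa+u\hat s_i}{u+\kappa},\qquad
 R_i(u)=\frac{S_i-t\,e(u)S_i^{-1}}{1-t\,e(u)},\qquad t=e(\kappa).\label{Rdeg}
\end{equation}
The diagonal and off-diagonal entries of $S_i$ are $(1-t)/(1-t^d)$ and $(t-t^d)/(1-t^d)$. Those of $S_i^{-1}$ are obtained by multiplying by $t^{d-1}$ and $t^{-1}$. For $L_j=\operatorname{diag}(t^{\eta_T(j)})$ this gives $S_jL_j=L_{j+1}S_j^{-1}$, and hence the Jucys-Murphy formula
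\begin{equation}
 L_j=S_{j-1}\cdots S_1S_1\cdots S_{j-1}.\label{JM}
\end{equation}

\paragraph{The Hamiltonian on vector functions.}
The affine Weyl group is generated by $s_0:x_1\to-x_1$, the transpositions $s_1,\ldots,s_{n-1}$, and $s_n:x_n\to-x_n-\delta$. We let it act on $\C^N$-valued meromorphic functions by
\[
 (s_i\cdot f)(x)=R_i(x_i-x_{i+1})f(s_ix)\quad(0<i<n),\qquad
 (s_i\cdot f)(x)=f(s_ix)\quad(i=0,n).
\]
The two braid relations of length four hold if $R_1(u)$, and likewise $R_{n-1}(u)$, commute for different $u$. By \eqref{Rdeg} this is true for every $\lambda$ in the rational and trigonometric theories. In the elliptic theory we take $\lambda$ rectangular, so that $R_1$ and $R_{n-1}$ are diagonal.

Write $(\sigma\cdot f)(x)=C_\sigma(x)f(\sigma^{-1}x)$. A reduced word for $\sigma$ expresses $C_\sigma$ as a product of matrices $R_i$. Their arguments are the affine roots $\pm x_j\pm x_k+r\delta$ which are positive on the alcove
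\[
 \mathfrak a:\quad 0>x_1/\delta>\cdots>x_n/\delta>-1/2
\]
and negative on $\sigma\mathfrak a$, each occurring once. We need two cases.
\begin{itemize}
\item[(a)] For $\sigma\in W$ and $y=\sigma^{-1}x$, the arguments are distinct expressions $y_k\pm y_j$ with $k>j$. If $\sigma$ is shortest in its coset modulo $W'=\br{s_0,\ldots,s_{n-2}}$, then $k=n$.
\item[(b)] If $\sigma^{-1}x=x+\delta\nu$ with $\nu$ dominant, $\nu_n\geq\cdots\geq\nu_1\geq0$, the arguments have the form $x_k\pm x_j+r\delta$ with $k>j$ and $r\geq1$.
\end{itemize}
The elementary translations act by the commuting qKZ operators
\begin{equation}
 \nabla_j=s_j\cdots s_{n-1}s_ns_{n-1}\cdots s_1s_0s_1\cdots s_{j-1}=C_j(x)D_j.\label{nabla}
\end{equation}
Let $H^\lambda$ be the operator \eqref{H} with $D_j$ replaced by $\nabla_j$. We call $f$ {\em covariant\/} if $\sigma\cdot f=f$ for all $\sigma\in W$. For such $f$,
\begin{equation}
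 H^\lambda f=\sum_{\sigma\in W/W'}\sigma\cdot\bigl(V_n\,s_n\cdot f\bigr)+Uf,\label{coset}
\end{equation}
which is again covariant.

The operator $H^\lambda$ is a similarity transform of $N$ copies of $H$: {\em there is a meromorphic matrix $\Phi$, with $\det\Phi\not\equiv0$, such that}
\begin{equation}
 \Phi(x+\delta\ev_j)=\Phi(x)C_j(x),\qquad\text{and hence}\qquad \Phi H^\lambda=H\Phi.\label{Phi}
\end{equation}
To see this, choose a real linear map $\rho:\C\to\R$ with $\rho(\delta)=1$ which has no zero on the countable set $\kappa+\Lambda$. Given $x\in\C^n$, choose $\sigma$ with $\delta\rho(\sigma x)\in\bar{\mathfrak a}$, where $\rho$ acts on each coordinate. Near $x$, call $f$ regular if $\sigma\cdot f$ is holomorphic. Two choices of $\sigma$ differ by simple reflections fixing $\delta\rho(\sigma x)$. These act by matrices $R_i(u)$ with $\rho(u)=0$, which are holomorphic and invertible. The regular functions therefore form a vector bundle on which the affine Weyl group acts. It descends to the Stein manifold $\C^n/\delta\Z^n$, where Cartan's theorem A provides $N$ generically independent sections. We take them as the columns of $\Phi^{-1}$.

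Thus $H^\lambda f=\mathcal Ef$ implies that every component of $\Phi f$ solves $H\psi=\mathcal E\psi$. A distinguished $\Phi$ is constructed in section \ref{herm}.

\paragraph{The invariant spaces.}
Let $K+1$ be an integer not less than the number of rows of $\lambda$. Let $X_K$ be the following space of $\C^N$-valued functions. In the rational theory it consists of the polynomials of degree at most $2K$ in each $x_j$. In the trigonometric theory it consists of the Laurent polynomials in $z_j=e(x_j)$ with exponents between $-K$ and $K$. In the elliptic theory it consists of the entire functions with
\begin{equation}
 f_T(x+\ev_j)=f_T(x),\qquad
 f_T(x+\tau\ev_j)=e\bigl(-K(2x_j+\tau)-\kappa\eta_T(j)\bigr)f_T(x).\label{qp}
\end{equation}
We define
\[
 \V^\lambda_K=\{f\in X_K\mid f\ \text{is covariant}\}.
\]
The action of $W$ preserves the growth conditions of the first two theories, because \eqref{Rdeg} is bounded at infinity. It also preserves \eqref{qp}. Indeed, under $u\to u+\tau$ the two coefficients in \eqref{R} gain the factors $e((1-d)\kappa)$ and $e(\kappa)$, which match \eqref{eta}.

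{\em A covariant meromorphic function with the periodicity of $X_K$ has no simple pole along a mirror $x_j\pm x_k\in\Lambda$ or $2x_j\in\Lambda$.} The matrices $C_\sigma^{\pm1}$, $\sigma\in W$, are regular at generic points of the mirrors, so it suffices to consider $x_1=x_2$ and $2x_1\in\Lambda$. On the first, $R_1(0)=1$ makes the residue equal to its negative. For the second, note that each component is even and $\Lambda$-periodic in $x_1$. In the elliptic theory this holds after division by $[x_1\pm\zeta]^K$ with generic $\zeta$.

The same argument applies to $H^\lambda f$ for $f\in\V_K^\lambda$. By (a), the poles of $C_\sigma$ in \eqref{coset} are cancelled by the zeros of $V_n(\sigma^{-1}x)$. For the functions $U$ used below, only simple poles on the mirrors and on $2x_j\pm\delta\in\Lambda$ remain. The latter hyperplanes are $W$-images of $2x_n+\delta\in\Lambda$, where only the coset $\sigma=1$ and $U$ can be singular. We obtain the following {\em regularity criterion: if $H^\lambda f$ has the periodicity of $X_K$, and $V_n\,s_n\cdot f+Uf$ has no pole on $2x_n+\delta\in\Lambda$, then $H^\lambda f$ is entire.}

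\paragraph{The dimension.}
{\em For all $\kappa$ satisfying \eqref{generic},}
\begin{equation}
 \dim\V_K^\lambda=s_\lambda(1^{K+1}),\label{dim}
\end{equation}
{\em the Schur polynomial in $K+1$ variables, all equal to $1$.} For the rectangle with $l$ rows and $m$ columns and $K=M+l-1$, this is \eqref{mac} by the hook content formula \cite{Mac}.

For the proof we construct a projector onto $\V_K^\lambda$. With a generic constant $\zeta$ put
\[
 \chi(x)=\prod_{j<k}\frac{[x_k\pm x_j+\kappa]}{[x_k\pm x_j]}
 \prod_j\frac{[x_j+\zeta]}{[x_j]}\,\chi_j,\qquad
 \chi_j=\frac{[x_j-\zeta-2(j-1)\kappa+\frac12]}{[x_j+\frac12]},
\]
where $\chi_j$ is included only in the elliptic theory. The function $\chi$ is $\Lambda$-periodic, and in the first two theories it is bounded as any one variable tends to infinity. By (a) and the absence of simple poles on mirrors, $\sum_{\sigma\in W}\sigma\cdot(\chi F)$ lies in $\V^\lambda_K$ for every $F\in X_K$. For the same reason $Z=\sum_\sigma\chi(\sigma x)$ is a constant.

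Evaluate $Z$ at $x_j=\zeta+(j-1)\kappa$. Suppose that $\chi(y)\neq0$ for a signed permutation $y$ of this point. The zeros at $y_j=-\zeta$ and $y_k+y_j=-\kappa$ force all signs to be positive, one after another. The zeros at $y_k-y_j=-\kappa$ then force the original order. Only one term survives, and it equals $\prod_{j=1}^n([j\kappa]/[\kappa])$ times factors which are nonzero by \eqref{generic} and the choice of $\zeta$. So $Z\neq0$, and this remains true in the limit $\kappa\to0$. Therefore
\begin{equation}
 \Pi F=Z^{-1}\sum_{\sigma\in W}\sigma\cdot(\chi F)\label{proj}
\end{equation}
projects $X_K$ onto $\V_K^\lambda$.

The space $X_K$ has a basis which is holomorphic in $\kappa$. In the elliptic theory one uses translates of theta functions for $K\geq1$, while $K=0$ implies $\eta_T=0$. Hence $\operatorname{tr}\Pi$ is meromorphic in $\kappa$ and integer valued, so it is constant. At $\kappa=0$ the image of $\Pi$ is $(\C^N\otimes\mathcal P^{\otimes n})^{S_n}$, where $\mathcal P$ is the $(K+1)$-dimensional space of even one-variable functions of the given type. Schur-Weyl duality now gives \eqref{dim}.

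From here on, unless stated otherwise, $\lambda$ is the $l\times m$ rectangle and $K=M+l-1$. The entry $n$ must occupy the unique corner. Thus $\eta_T(n)$ is {\em independent of\/} $T$, and \eqref{newM} reads
\begin{equation}
 \M=K-g\eta,\qquad \eta=\eta_T(n)=n-1-(m-l)=(l-1)(m+1).\label{corner}
\end{equation}

\section{Rational $BC$ type theory}\label{rat}

We use $i$ times the coordinates of \cite{OS}, so that $\delta=1$ and $\kappa=g$. The two Hamiltonians are \eqref{H} with
\begin{equation}
 U=\alpha_\M-\sum_j\bigl(V_j(x)+V_j(-x)\bigr)\label{U}
\end{equation}
and
\begin{alignat*}{3}
 &\text{Type I}:\quad& w&=\frac{\prod_{s=2}^6(a_s+x)}{2x(2x+1)},\quad&
 \alpha_\M&=-\M\sum_jx_j^2,\\
 &\text{Type II}:\quad& w&=\frac{\prod_{s=1}^6(a_s+x)}{2x(2x+1)},\quad&
 \alpha_\M&=-\M\Bigl(\M-1+\sum_sa_s+2(n-1)g\Bigr)\sum_jx_j^2.
\end{alignat*}
{\em For both types, $H^\lambda\V_K^\lambda\subseteq\V_K^\lambda$ when $\M$ is given by \eqref{newM}.}

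Let $f\in\V_K^\lambda$ and $P=V_n(s_n\cdot f-f)$. Then
\[
 H^\lambda f=\sum_{\sigma\in W/W'}\sigma\cdot P+\alpha_\M f.
\]
Since $s_n\cdot f=f$ on $2x_n+\delta\in\Lambda$, the regularity criterion shows that $H^\lambda f$ is a polynomial. By covariance it suffices to bound its degree in $x_n$. The cosets for which the last coordinate of $\sigma^{-1}x$ is $\pm x_j$, $j<n$, do not raise this degree, because their coefficients stay bounded as $x_n\to\infty$. The other two cosets contribute
\begin{equation}
 P(x)+J(x)P(x',-x_n),\label{two}
\end{equation}
where $J$ is the matrix of the reflection $x_n\to-x_n$:
\begin{equation}
 J=R_{n-1}(x_{n-1}-x_n)\cdots R_1(x_1-x_n)\,R_1(-x_1-x_n)\cdots R_{n-1}(-x_{n-1}-x_n).\label{J}
\end{equation}

Write $y=x_n$. By \eqref{Rdeg} each factor of $J$ is $\hat s_i\bigl(1+g(1-\hat s_i)/y+O(y^{-2})\bigr)$. The sum of the transpositions $(k\,n)$, $k<n$, acts as $c_T(n)$. Hence
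\[
 J=1+2g\eta/y+O(y^{-2}).
\]
Covariance, $f(x)=Jf(x',-y)$, gives $f=f_0(y^{2K}+g\eta y^{2K-1})+O(y^{2K-2})$. The coefficient of $y^{2K-2}$ in $f$ drops out of the first two orders of the difference
\[
 s_n\cdot f-f=\M f_0\bigl(2y^{2K-1}+(2K-1)y^{2K-2}\bigr)+O(y^{2K-3}).
\]
For Type I we have $V_n\sim y^3/4$, so \eqref{two} equals $\M f_0y^{2K+2}+O(y^{2K+1})$. For Type II we have $V_n=\frac14y^4(1+\beta/y+\cdots)$ with $\beta=\sum_sa_s-\frac12+2(n-1)g$. Then \eqref{two} equals
\[
 \tfrac14\M(4K-2+4\beta-4g\eta)f_0y^{2K+2}+O(y^{2K+1})
 =\M(\M+\beta-\tfrac12)f_0y^{2K+2}+O(y^{2K+1}).
\]
In both cases $\alpha_\M f$ cancels the leading term. Since $J\to1$, a covariant polynomial has even degree in $y$. So the degree of $H^\lambda f$ is at most $2K$, as required.

\section{Trigonometric $BC$ type theory}\label{trig}

Put $q=e(\delta)$ and $t=q^g$; the latter is called $a_0$ in \cite{OS}. The Hamiltonian is \eqref{H}, \eqref{U} with
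\begin{gather*}
 V_j=\frac{\prod_{s=1}^5(1-a_sz_j)}{(1-z_j^2)(1-qz_j^2)}
 \prod_{k\neq j}\prod_{\varepsilon=\pm1}\frac{1-tz_jz_k^{\varepsilon}}{1-z_jz_k^{\varepsilon}},\\
 \alpha_\M=(q^\M-1)A\sum_j(z_j+z_j^{-1}),\qquad A=q^{-1}t^{2(n-1)}a_1\cdots a_5 .
\end{gather*}
{\em Again $H^\lambda\V_K^\lambda\subseteq\V_K^\lambda$ when $\M$ is given by \eqref{newM}. Conversely, let $\lambda$ be any diagram with at most $K+1$ rows, let $A\neq0$, and let $\kappa$ lie outside a discrete set. Then $\V_K^\lambda$ is invariant only if $\lambda$ is a rectangle and $q^\M=q^Kt^{-\eta}$.}

We allow arbitrary $\lambda$ in the proof. As in section \ref{rat}, $H^\lambda f$ is a Laurent polynomial, and only \eqref{two} and $\alpha_\M f$ can raise its degree as $z_n\to\infty$. Let $f_\pm$ be the coefficients of $z_n^{\pm K}$ in $f$. By \eqref{Rdeg}, \eqref{JM} and \eqref{J} we have $J\to L_n$. Therefore $f_+=L_nf_-$, and the coefficient of $z_n^K$ in $s_n\cdot f$ is $q^KL_n^{-1}f_+$. Moreover $V_n(x)=-Az_n+O(1)$, while $V_n(-x)$ is bounded. It follows that
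\begin{equation}
 (H^\lambda f)_T=A\bigl(q^\M-q^Kt^{-\eta_T(n)}\bigr)(f_+)_T\,z_n^{K+1}+O(z_n^K).\label{lead}
\end{equation}
For a rectangle the first term vanishes by \eqref{corner}, which proves the invariance.

For the converse, note that different corners give different values of $t^{\eta_T(n)}$. So it suffices to show that, for each $T$, the map $f\mapsto(f_+)_T$ is nonzero on $\V_K^\lambda$. Its composition with $\Pi$ is meromorphic in $\kappa$, so we need only check this at $\kappa=0$. There $\V_K^\lambda$ is stable under $GL(\mathcal P)$. If one nonzero functional on the last tensor factor annihilated $f_T$ for all $f$, every functional would, and $f_T$ would be zero. Irreducibility of the representation $\lambda$ would then give $\V_K^\lambda=0$, contrary to \eqref{dim}.

\section{Elliptic $BC$ type theory}\label{ell}

Assume also $[\kappa-\delta]\neq0$. In the form of \cite{KH} and \cite[\S2.3]{KNS}, van Diejen's Hamiltonian is \eqref{H} with
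\[
 w(x)=\frac{\prod_{s=1}^8[x+\mu_s]}{[2x][2x+\delta]},\qquad
 U=\sum_{\omega}k_\omega\frac{\prod_{s=1}^8[\xi_\omega+\mu_s]}{2[\kappa][\kappa-\delta]}
 \prod_{j=1}^n\frac{[\xi_\omega\pm x_j+\kappa]}{[\xi_\omega\pm x_j]}.
\]
Here $\omega\in\{0,1,\tau,1+\tau\}$ and $\xi_\omega=(\omega-\delta)/2$. With $\mu=\sum_s\mu_s$, the constants are
\[
 k_0=k_1=1,\qquad k_\tau=k_{1+\tau}=e(\tau+n\kappa-2\delta+\mu/2).
\]
{\em Under the single condition \eqref{bal}, $H^\lambda\V_K^\lambda\subseteq\V_K^\lambda$.}

By \eqref{corner}, the condition can be written as
\begin{equation}
 \mu/2-\delta+(n-1)\kappa=\kappa\eta-K\delta.\label{bal2}
\end{equation}
Let $f\in\V^\lambda_K$. The function $U$ is elliptic in all variables, and $V_n$ is elliptic in $x'$ and has period $1$ in $x_n$. Under $x_n\to x_n+\tau$ the functions $V_n$ and $s_n\cdot f$ gain the factors
\[
 e\bigl(2\delta-\mu-2(n-1)\kappa\bigr),\qquad
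 e\bigl(-K(2x_n+\tau)-2K\delta+\kappa\eta\bigr).
\]
By \eqref{bal2} their product is the multiplier in \eqref{qp}. So every term of \eqref{coset} satisfies \eqref{qp}.

Next consider the poles at $x_n=\xi_\omega$, where $s_nx=x-\omega\ev_n$. For $\omega=0,1$ we have $s_n\cdot f=f$ there, and the residues of $U$ and $V_n$ are opposite. For $\omega=\tau,1+\tau$, equation \eqref{qp} gives $s_n\cdot f=e(\kappa\eta-K\delta)f$, while
\[
 \frac{\operatorname{Res}U}{\operatorname{Res}V_n}
 =-k_\omega\,e(\delta-\kappa-\tau)=-e\bigl(\mu/2-\delta+(n-1)\kappa\bigr).
\]
By \eqref{bal2} the residue of $V_n\,s_n\cdot f+Uf$ vanishes in all four cases. The regularity criterion shows that $H^\lambda f$ is entire, and the quasi exact solvability follows.

\section{Hermiticity}\label{herm}

We now take $\delta$ imaginary, with $0<q=e(\delta)<1$, and
\begin{equation}
 0<g<\frac1{l+m-1}.\label{range}
\end{equation}
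In the trigonometric theory put $p=0$ and $b_s=a_s\in(-1,1)$ for $s\leq5$. In the elliptic theory let $\tau$ and the $\mu_s$ be imaginary, put $p=e(\tau)$, and assume that
\[
 b_s=e(\mu_s)\quad(s\leq6),\qquad b_s=p\,e(\mu_s)\quad(s=7,8)
\]
lie in $(0,1)$. This is compatible with \eqref{bal} whenever $p^2<q^{2K-2}t^{2(m-l)}$. The square of the pseudo ground state is
\[
 \Delta=\prod_j\frac{\prod_s\Gamma(b_sz_j^{\pm1})}{\Gamma(z_j^{\pm2})}
 \prod_{j<k}\frac{\Gamma(tz_j^{\pm1}z_k^{\pm1})}{\Gamma(z_j^{\pm1}z_k^{\pm1})},\qquad
 \Gamma(y)=\prod_{i,j\geq0}\frac{1-p^{i+1}q^{j+1}/y}{1-p^iq^jy}.
\]
For $p=0$ it is the function $\phi_0^2$ of \cite{OS}.

{\em There is $p_0>0$, depending only on $q,g,l,m$, such that the following holds for $0\leq p<p_0$. The matrix $\Phi$ in \eqref{Phi} can be chosen holomorphic and invertible on $\R^n$, in such a way that $H^\lambda$ is hermitian on the entire covariant functions of period $1$ for the positive inner product}
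\begin{equation}
 (f,h)=\int_{[0,1]^n}\Delta(x)\,(\Phi f)(x)^\dagger(\Phi h)(x)\,d^nx.\label{ip}
\end{equation}
Consequently, under \eqref{newM} or \eqref{bal}, $\V_K^\lambda$ has an orthonormal basis of eigenfunctions $f$ with real eigenvalues. The wavefunctions $\Delta^{1/2}\Phi f$ are square integrable. Each of their components solves the Schr\"odinger equation for $\Delta^{1/2}H\Delta^{-1/2}$. The proof has five steps.

\paragraph{Step 1. Construction of $\Phi$.}
First let $p=0$, and put $y_1=z_1$, $y_{j+1}=z_{j+1}/z_j$. The successive arguments in the word \eqref{nabla} are $x_j-x_k$ ($k>j$), $x_j+x_k+\delta$ ($k\neq j$) and $x_j-x_k+\delta$ ($k<j$). By \eqref{Rdeg} and \eqref{JM}, $C_j$ is holomorphic at $y=0$, with value
\[
 S_j^{-1}\cdots S_{n-1}^{-1}\,S_{n-1}\cdots S_1\,S_1\cdots S_{j-1}=L_j.
\]
Since $g|c_T(j)-c_{T'}(j)|<1$, no ratio of two eigenvalues of $L_j$ is a nonzero integer power of $q$. A compatible $q$-difference system whose matrices are holomorphic, diagonal and non-resonant in this sense at the origin has a convergent power series solution \cite[Appendix]{vMS}. That is,
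\[
 \Phi=\operatorname{diag}\Bigl(e\bigl(g\textstyle\sum_j\eta_T(j)x_j\bigr)\Bigr)\,\Phi_0(y),\qquad\Phi_0(0)=1.
\]
Thus $\Phi^{\pm1}$ and $C_j^{\pm1}$ are holomorphic on the closure of the region
\[
 \mathcal B:\quad|\im x_j-jL|<\im\delta\qquad(1\leq j\leq n),
\]
for a large fixed $L$.

For small $p$ the elliptic matrices $C_j^{\pm1}$ are holomorphic in $(x,p)$, $x\in\mathcal B$, and reduce to the trigonometric ones at $p=0$. Used as gluing matrices, they define a holomorphic family of vector bundles on the torus $Y=(\C/(\Z+\delta\Z))^n$. At $p=0$ the matrix $\Phi$ splits the bundle into line bundles $\mathcal L_T$, with multipliers $e(g\eta_T(j))$ along the periods $\ev_j$ and $1$ along $\delta\ev_j$. These unitary characters are distinct. Hence $H^1(Y,\mathcal L_T^{-1}\mathcal L_{T'})=0$ for $T\neq T'$, and the space of infinitesimal deformations is $\bigoplus_TH^1(Y,\mathcal O)$. It is spanned by the variations of the multipliers along the $\ev_j$.

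A family of vector bundles with smooth base and surjective Kodaira-Spencer map induces every small deformation \cite{FK}. So for small $p$ there is a holomorphic invertible solution $\Phi$ of \eqref{Phi} on $\mathcal B$ with
\begin{equation}
 \Phi(x+\ev_j)=\operatorname{diag}\bigl(e(\epsilon_T(j))\bigr)\Phi(x),\label{mult}
\end{equation}
where $\epsilon_T(j)\to g\eta_T(j)$ as $p\to0$.

\paragraph{Step 2. Domain of holomorphy.}
Extend $\Phi$ meromorphically by \eqref{Phi}. We need only a fixed bounded range of $\im x$. There, for small $p$, $R_i(u)$ is singular only at $u\in-\kappa+\Z$, and $R_i(u)^{-1}$ only at $u\in\kappa+\Z$. By (b), $\Phi^{\pm1}$ are holomorphic on $\mathcal B+\delta\nu_0$ for any fixed dominant $\nu_0$. If $\nu_0$ is deep enough in the dominant cone, every $x$ in our range is moved into this set by a dominant translation. Using (b) again, we find that
\begin{equation}
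\begin{aligned}
 \Phi\ &\text{is holomorphic where all }\im(x_k\pm x_j)>-(1-g)\im\delta,\\
 \Phi^{-1}\ &\text{is holomorphic where all }\im(x_k\pm x_j)>-(1+g)\im\delta,
\end{aligned}\label{dom}
\end{equation}
with $k>j$. Both domains contain $\R^n$.

\paragraph{Step 3. Exchange relations for $\Psi=\Phi f$.}
For $0\leq i<n$ the operator $\Phi s_i\Phi^{-1}$ sends $\Psi(x)$ to $B_i(x)\Psi(s_ix)$, where
\[
 B_0=\Phi(x)\Phi(s_0x)^{-1},\qquad
 B_i=\Phi(x)R_i(u)\Phi(s_ix)^{-1},\quad u=x_i-x_{i+1}.
\]
These operators satisfy the Coxeter relations. Each $B_i$ has period $\delta$ in all variables, because $s_i$ normalises the translations. For $i\geq1$, translate $x$ so that $-\im\delta<\im u\leq0$ and all other $x_k\pm x_j$, $k>j$, have positive imaginary part at $x$ and at $s_ix$. Then \eqref{dom} shows that $B_i$ has at most simple poles, on $u\in-\kappa+\Z+\delta\Z$. In the same way $B_0$ is entire.

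Consider an entire function of period $\delta$ which gains the factor $e(\epsilon)$ under a unit shift, with $\epsilon$ close to a given number in $(-1,1)$. Its Fourier series shows that it vanishes unless $\epsilon=0$, and that it is then constant. Apply this to the $(T,T')$ entry of $B_i$ in the directions $\ev_j$ fixed by $s_i$, using \eqref{mult}. A nonzero entry requires $c_T(j)=c_{T'}(j)$ for these $j$. So $B_0$ is diagonal. Since it equals $1$ at $x_1=0$, the direction $\ev_1$ gives
\[
 B_0=1,\qquad\epsilon_T(1)=0.
\]
For $i\geq1$ only $T'=T$ and $T'=s_iT$ occur, and the direction $\ev_i+\ev_{i+1}$ shows that $B_i$ depends on $u$ alone.

Let $\br u=\theta_1(u/\delta\,|-1/\delta)$, whose zeros are $\Z+\delta\Z$. By its poles and multipliers, each entry of $B_i$ is a constant times
\[
 \frac{\br{u+\beta\delta}}{\br{u+\kappa}},\qquad\beta=g+\epsilon_T(i)-\epsilon_{T'}(i+1).
\]
By \eqref{eta}, $\beta$ is close to $gd$ for $T'=T$ and to $0$ for $T'=s_iT$. Now use $B_i(0)=1$ and $B_i(u)B_i(-u)=1$. If $d=\pm1$, the second relation forces $\beta=gd$. If $|d|\geq2$, the diagonal entry alone cannot satisfy that relation, because $gd\not\equiv\pm g$ modulo $1$. So the off-diagonal entries are nonzero, and their vanishing at $u=0$ forces $\beta=0$ for them. Comparing with \eqref{eta}, induction on $j$ gives $\epsilon_T(j)=g\eta_T(j)$ exactly. Therefore
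\begin{equation}
 (B_i)_{T,T}=\frac{\br\kappa\br{u+d\kappa}}{\br{d\kappa}\br{u+\kappa}},\qquad
 (B_i)_{T,s_iT}=\gamma_{T,i}\frac{\br u}{\br{u+\kappa}},\label{B}
\end{equation}
with constants $\gamma_{T,i}$.

\paragraph{Step 4. Unitarity.}
The relation $B_i(u)B_i(-u)=1$ and the three-term theta function identity give
\[
 \gamma_{T,i}\,\gamma_{s_iT,i}=\frac{\br{(d-1)\kappa}\br{(d+1)\kappa}}{\br{d\kappa}^2}.
\]
This is positive by \eqref{range}, since $2\leq|d|\leq l+m-2$. We claim that, after multiplying the rows of $\Phi$ by constants, both factors equal the positive square root.

Join the row-by-row tableau $T_0$ to $T=\sigma T_0$ by a chain of standard tableaux corresponding to a reduced word for $\sigma$. Only this chain contributes to the $(T,T_0)$ entry of the matrix of $\Phi\sigma\Phi^{-1}$. That entry is the product of the $\gamma$'s along the chain, times a function independent of the word. So the product of the $\gamma$'s is independent of the chain. The same holds for the product of the square roots, because every chain interchanges the same pairs of boxes. The ratio of the two products is the required constant for row $T$. Every pair $T,s_iT$ is the last link of some such chain, so the claim follows.

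For real $u$ we have $\overline{\br{u+d\kappa}}=\br{-u+d\kappa}$. Hence \eqref{B} gives $B_i(u)^\dagger=B_i(-u)=B_i(u)^{-1}$. The multipliers \eqref{mult} are unitary as well. Thus the integrand of \eqref{ip} is periodic, and the pairing is invariant under the action of $W$.

\paragraph{Step 5. The contour shift.}
By \eqref{coset} and this invariance,
\[
 (f,H^\lambda h)=2n\,(f,V_n\nabla_nh)+(f,Uh).
\]
On $\R^n$ the function $U$ is real, $\overline{V_n(x)}=V_n(-x)$, and $\Delta U$ and $\Delta V_n$ are bounded. It remains to show that $V_n\nabla_n$ is hermitian. We may assume $p<q$. The dependence of $\Delta V_n$ on $z=z_n$ is through the factor
\[
 \frac{\prod_s\Gamma(qb_sz)\Gamma(b_s/z)}{\Gamma(q^2z^2)\Gamma(z^{-2})}
 \prod_{k<n}\frac{\Gamma(qtzz_k^{\pm1})\Gamma(tz^{-1}z_k^{\pm1})}
 {\Gamma(qzz_k^{\pm1})\Gamma(z^{-1}z_k^{\pm1})}.
\]
It is invariant under $z\to1/(qz)$ and holomorphic for $1\leq|z|\leq1/q$. In particular $(\Delta V_n)(x-\delta\ev_n)=\Delta(x)\overline{V_n(x)}$ for real $x$. By \eqref{Phi},
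\[
 (f,V_n\nabla_nh)=\int_{[0,1]^n}(\Delta V_n)(x)\,(\Phi f)(\bar x)^\dagger(\Phi h)(x+\delta\ev_n)\,d^nx.
\]
The integrand is periodic in $x_n$, and by \eqref{dom} it is holomorphic for $-\im\delta\leq\im x_n\leq0$. Shifting $x_n\to x_n-\delta$ turns the integral into $(V_n\nabla_nf,h)$. This completes the proof.

\section{Summary and Comments}

The rational, trigonometric and elliptic $BC_n$ difference Hamiltonians have QES sectors for every factorisation $n=lm$, with dimension \eqref{mac}. Spanning sets are given explicitly by the projector \eqref{proj}. In the trigonometric theory, at generic coupling, the construction works for rectangles and for no other Young diagram.

The first new case is $n=4$, $l=m=2$, where $\M=M+1-3g$. For $M=0,1,2,3$ the dimensions are $1,6,20,50$, compared with $1,5,15,35$ for $l=1$. For large $M$ the dimension is asymptotically $N$ times that of the symmetric sector. In the known cases the coefficient of $\kappa$ in \eqref{bal} is $\pm2(n-1)$, whereas for $l,m\geq2$ it lies strictly between these values. When $l=m$ it vanishes. So for $n=l^2$ the elliptic system is QES under a condition which does not involve the multi-particle coupling at all.

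The new levels belong to the same difference operator with different boundary conditions. Permutation symmetry of the wavefunction is replaced by $\Psi(x)=B_i(x_i-x_{i+1})\Psi(s_ix)$, with the unitary matrices \eqref{B}. We do not claim that these levels occur in the symmetric sector.

The invariance of $\V_K^\lambda$ holds for every nome, but hermiticity has been proved only for the trigonometric theory and for small nome. Hermiticity for the rational theory and for larger nomes remains open, and we have not treated the $A$ type theory of \cite{OS}. Finally, \eqref{mac} is symmetric in $l$, $m$ and $M$. It would be interesting to know whether the spectra share this symmetry after a change of the couplings, as the dual Cauchy identity of \cite{KNS} suggests for $l=1$.

\end{document}
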